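\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
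\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\title{A Bismut--Zhang theorem for flat superconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the analytic and the combinatorial torsion of a flat superconnection on an arbitrary compact manifold. The manifold may have any dimension, may be non-orientable and may have a boundary, and the metrics are arbitrary. The two torsions differ by the classical terms of Bismut--Zhang and Br\"uning--Ma and by one new local term, which we express through a heat coefficient. The new term vanishes in the adiabatic limit. It also vanishes on closed odd-dimensional manifolds, where, in the oriented case, the comparison is due to Mickler. We compute it on closed surfaces, and we show that it is non-zero in general in every even dimension and, in the presence of a boundary, in every odd dimension at least three. On closed manifolds the analytic part of the argument is also carried out for finite group actions.
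\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge1$, not assumed orientable. Divide the components of its boundary $Y$ into two possibly empty sets $Y_a$ and $Y_r$, and put $\chi=\chi(M,Y_r)$. Let $E=E^0\oplus E^1$ be a real $\ZZ_2$-graded vector bundle with a metric $h$ for which $E^0\perp E^1$, and let
\[
\A=\partial+\A_{[1]}+\A_{[2]}+\cdots
\]
be a flat superconnection on $E$, decomposed by form degree. No product structure is assumed near $Y$. We denote by $\Omega$ the space of $E$-valued forms whose pullback to $Y_r$ vanishes, and by $H(\A)$ the cohomology of $(\Omega,\A)$.

The line $\det H(\A)$ carries two metrics. The Ray--Singer metric $\|\cdot\|_{\RS}$ was introduced for closed $M$ by Mathai and Wu \cite{MW2}. We define it with absolute boundary conditions on $Y_a$ and relative ones on $Y_r$. The Reidemeister metric $\|\cdot\|_K$ comes from the finite complex that Arias Abad and Sch\"atz \cite{AS} attach to a smooth triangulation $K$ (see \S\ref{sec:RT}). Their ratio is measured by
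\[
\CM(\A)=\log\bigl(\|\cdot\|_{\RS}/\|\cdot\|_K\bigr).
\]
For an ordinary flat bundle $F$ with a metric, $\CM(F)$ is known on every compact manifold, by the work of Cheeger \cite{Ch}, M\"uller \cite{Mu1,Mu2}, Bismut and Zhang \cite{BZ}, L\"uck \cite{Lu}, Vishik \cite{Vi}, and Br\"uning and Ma \cite{BM1,BM2}. For superconnections, Mickler \cite{Mi2} recently proved the Cheeger--M\"uller theorem proposed in \cite{AS}, in which $M$ is closed, oriented and of odd dimension. We remove these three hypotheses.

The classical formulas do not survive unchanged, and we first describe the correction. Let $N$ be the form-degree operator and put
\begin{equation}\label{eq:At}
\A_t=t^{-1}t^{N}\A t^{-N}=t^{-1}\partial+\A_{[1]}+t\A_{[2]}+t^2\A_{[3]}+\cdots .
\end{equation}
Let $\Delta_t$ be the Laplacian of $\A_t$, and let $q(t)$ be the constant term in the expansion of $\Str(Ne^{-v\Delta_t})$ as $v\to0$. Although $\A_t$ has a pole at $t=0$, we shall see that $q$ is a polynomial in $t^2$. We call
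\begin{equation}\label{eq:P}
\cP(\A)=\int_0^1\bigl(q(t)-q(0)\bigr)\,\frac{dt}{t}
\end{equation}
the \emph{anomaly} of $\A$. It is the sum of an integral over $M$ and an integral over $Y$ of universal polynomials in the jets of $g$ and $\A$. It vanishes if $M$ is closed and $n$ is odd, and it vanishes if $\A_{[j]}=0$ for all $j\ge2$.

The connection $\A_{[1]}$ induces a flat connection on $\det E=\det E^0\otimes(\det E^1)^{-1}$ \cite[Lemma~3.3]{AS}, and $h$ induces a metric on it. Write $\sdim E=\rk E^0-\rk E^1$, and write $\RR$ for the trivial flat line bundle with its standard metric.

\begin{thmA}[Bismut--Zhang theorem for flat superconnections]
For every compact $M$ and all metrics $g$ and $h$,
\[
\CM(\A)=\CM(\det E)+(\sdim E-1)\CM(\RR)+\cP(\A).
\]
In particular $\CM(\A)=\sdim E\cdot\CM(\RR)+\cP(\A)$ if the metric on $\det E$ is parallel. If $M$ is closed and $\|\cdot\|_X$ is the Milnor metric of a Morse--Smale gradient $X$, then
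\[
\log\frac{\|\cdot\|_{\RS}}{\|\cdot\|_X}=-\frac12\int_M\theta(\det E)\,X^*\psi+\cP(\A).
\]
\end{thmA}

Here $\psi$ is the Mathai--Quillen current of $(TM,g)$, as in \cite{BZ}, and $\theta(\det E)=d\log|e|^2$ for a local flat section $e$ of $\det E$. The constant $\CM(\RR)$ is zero for closed $M$, and its value in general is recalled in \S\ref{sec:RT}.

Theorem~A rests on an analytic comparison with the fibrewise cohomology $H_\partial=H(E,\partial)$, which is a graded vector bundle with a flat connection $\nabla^H$. The filtration of $\Omega$ by form degree has a spectral sequence $(E_r,d_r)$ with $E_2=H(M,Y_r;H_\partial)$, and this gives an isomorphism
\[
\kappa\colon\det H(M,Y_r;H_\partial)\longrightarrow\det H(\A).
\]
Choose a metric on $H_\partial$. Let $\varphi\in C^\infty(M)$ be the logarithm of the ratio of the metric of $\det E$ to that of $\det H_\partial$, under the canonical isomorphism of these lines. Let $\cE_g(\varphi)$ be the integral of $\varphi$ against the Gauss--Bonnet--Chern measure of $(M,Y_r)$. For closed $M$ this is $\int_M\varphi\,e(TM,g)$, and it is zero if $n$ is odd.

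\begin{thmB}
For $0\ne\ell\in\det H(M,Y_r;H_\partial)$,
\[
\log\|\kappa\ell\|_{\RS(\A)}=\log\|\ell\|_{\RS(\nabla^H)}+\cE_g(\varphi)+\cP(\A).
\]
Moreover, the Ray--Singer metric of $\A$ for the Riemannian metric $t^{-2}g$ converges as $t\to0$, and its limit is $e^{-\cP(\A)}\|\cdot\|_{\RS(\A)}$.
\end{thmB}

For closed odd-dimensional $M$ this says that $\kappa$ is an isometry. With an orientation that is \cite[Thm.~B]{Mi2}, from which the main theorem of \cite{Mi2} follows. Theorem~\ref{thm:equiv} extends the formula to finite group actions on closed manifolds.

\subsection*{Strategy of the proof}
The proof in \cite{Mi2} conjugates $\A$ to the sum of a superconnection with $\partial=0$ and a contractible one. The first summand is deformed to $\nabla^H$ by \eqref{eq:At}, and the second is disposed of by a Hodge-star symmetry. We keep this outline. In our setting, however, the Ray--Singer metric is not invariant under the conjugation, the symmetry is missing, and the contractible summand has non-trivial torsion in general.

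The main new step is Lemma~\ref{lem:count}, which bounds from below the power of $t$ in each monomial of the relevant heat coefficients. It shows that the singular term $t^{-1}\partial$ never produces a negative power of $t$, and that all non-classical terms in the variation of the Ray--Singer metric disappear as $t\to0$. As a result $e^{-\cP}\|\cdot\|_{\RS}$ transforms under gauge transformations exactly as the Ray--Singer metric of a flat bundle does (\S\ref{sec:anomaly}). The same lemma controls the contractible summand, whose Laplacian along \eqref{eq:At} is $t^{-2}$ plus a family that is smooth at $t=0$ (\S\ref{sec:cone}).

The argument also evaluates the derived Euler characteristic $\chi'(\A)$ of Definition~\ref{def:RS}. For an odd map $\delta$ of a graded space put $r(\delta)=\rk\delta|_{\mathrm{even}}-\rk\delta|_{\mathrm{odd}}$, and let
\[
b=\sum_k(-1)^kk\,\bigl(\dim H^k(M,Y_r;H^0_\partial)-\dim H^k(M,Y_r;H^1_\partial)\bigr).
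\]

\begin{thmC}
We have $q(0)=\frac n2\,\chi\sdim E$ and
\[
\chi'(\A)=b+\sum_{r\ge2}r(d_r)+\chi\cdot\Bigl(r(\partial)-\frac n2\sdim E\Bigr).
\]
\end{thmC}

\subsection*{The anomaly cannot be removed}
One might hope that $\cP$ always vanishes, or that it is given by characteristic forms. The next result shows otherwise.

\begin{thmD}
\begin{enumerate}
\item If $M$ is a closed surface, then, with Hilbert--Schmidt norms,
\[
\cP(\A)=\frac1{8\pi}\int_M\Bigl(\bigl|\A_{[2]}|_{E^0}\bigr|^2-\bigl|\A_{[2]}|_{E^1}\bigr|^2\Bigr)\,d\vol .
\]
\item Let $M$ be closed and oriented, with $n$ even. Let $E$ be trivial with an orthonormal basis $e_0\in E^0$, $e_1\in E^1$, let $Qe_0=e_1$ and $Qe_1=0$, and let $\A=d+f\,\vol\, Q$ with $f\in\RR$. Then
\[
\CM(\A)=\cP(\A)=\sum_{k=1}^{n/2}(-1)^{k-1}\frac{(k-1)!}{(2k)!}\,\alpha_k\,f^{2k},
\]
where $\alpha_k$ is the coefficient of $v^{-k}$ in the heat trace of the scalar Laplacian of $M$. The pullback of $\A$ to $M\times[0,1]$, with $Y_r=\emptyset$, has the same values of $\CM$ and $\cP$.
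\end{enumerate}
\end{thmD}

Since $\alpha_{n/2}>0$, the polynomial in (2) is never zero. Thus the classical formula fails for superconnections in every even dimension, and for manifolds with boundary in every odd dimension $n\ge3$. The example also shows that any general formula for $\cP$ must contain all the heat invariants $\alpha_1,\dots,\alpha_{n/2}$.

\subsection*{Relation to earlier work}
The variation formula of Lemma~\ref{lem:var} is due to Mathai and Wu for closed manifolds \cite[Thms.~4.1 and~6.1]{MW2}. In even dimensions they left the local term uncomputed and cancelled it by passing to a relative torsion. Corollary~\ref{cor:relative} identifies that relative torsion combinatorially. The splitting of \S\ref{sec:split} is taken from \cite[\S3]{Mi2}, where it is related to \cite{AC,CL}. Section~\ref{sec:zero} adapts \cite[\S4]{Mi2}, which builds on \cite{Mi1,Fa,Fo}. Counting indices in heat coefficients is Gilkey's method \cite{Gi}. It was applied to Witten Laplacians, with boundary and with the operator $N$ inserted, in \cite{GKV,AG}. The use of a large mass parameter to evaluate determinants is familiar from \cite{BFK}, and the term $\cE_g(\varphi)$ is the analogue of the fibre-torsion term in the formulas for fibre bundles \cite{DM,Ma}. We use the Cheeger--M\"uller theorem for flat bundles as an input and do not reprove it.

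\section{Preliminaries}\label{sec:prelim}

We work over $\RR$. Results quoted for complex flat bundles are applied to complexifications. Isomorphisms of determinant lines are considered up to sign, and brackets are graded commutators.

\subsection{Determinant lines}
A finite-dimensional $\ZZ_2$-graded complex $(C,\delta)$ has a canonical isomorphism $\tau_\delta\colon\det C\to\det H(C,\delta)$. If $C$ has a metric, let $\|\cdot\|_{C,\delta}$ be the metric on $\det H(C,\delta)$ that makes $\tau_\delta$ an isometry. We use two standard facts; see \cite[\S2.1]{Mi2} and \cite[Prop.~A.7]{AS}.
\begin{enumerate}
\item[(K1)] $\|\cdot\|_{C,\delta}$ is $\sdet'(\delta^*\delta)^{-1/2}$ times the metric given by harmonic representatives, where the prime omits the kernel. Hence $\|\cdot\|_{C,c\delta}=c^{-r(\delta)}\|\cdot\|_{C,\delta}$ for $c>0$.
\item[(K2)] If $(C,\delta)$ is filtered, then $\tau_\delta$ is the composite of the maps $\tau_{d_r}$, $r\ge0$, of its spectral sequence, and $r(\delta)=\sum_r r(d_r)$.
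\end{enumerate}
For a finitely filtered complex with finite-dimensional $E_2$, the map $\kappa$ is the composite of the $\tau_{d_r}$ with $r\ge2$. It is natural for filtered chain maps that are isomorphisms on $E_2$.

\subsection{Boundary conditions and heat coefficients}
Let $\B$ be any superconnection on $E$, flat or not, and let $\nu$ be the unit normal of $Y$. The Laplacian $\Delta(\B)=\B\B^*+\B^*\B$ is taken with the boundary conditions
\begin{equation}\label{eq:bc}
\iota_\nu\omega=\iota_\nu\B\omega=0\ \text{ on }Y_a,\qquad
\nu^\flat\wedge\omega=\nu^\flat\wedge\B^*\omega=0\ \text{ on }Y_r.
\end{equation}
It is an operator of Laplace type with mixed Dirichlet and Robin conditions. It is the non-negative self-adjoint operator associated with the form $\|\B\omega\|^2+\|\B^*\omega\|^2$ on
\[
\cV=\{\omega\in H^1:\ \iota_\nu\omega=0\text{ on }Y_a,\ \ \nu^\flat\wedge\omega=0\text{ on }Y_r\}.
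\]
The operator $\B+\B^*$ is self-adjoint on $\cV$, because it differs from the Hodge--de Rham operator of a connection by a symmetric bundle endomorphism. Note that $\cV$ does not depend on $\B$.

For flat $\A$ we have $\Delta(\A)=(\A+\A^*)^2$. Its eigenspaces lie in $\Omega$ and are preserved by $\A$ and $\A^*$. If $P$ is the projection onto its kernel and $G$ is its Green operator, then $\A^*G$ preserves $\Omega$ and $1-P=[\A,\A^*G]$ on $\Omega$. In particular $\ker\Delta(\A)\cong H(\A)$.

We need the following consequences of the parametrix construction for such boundary problems \cite{Gr,Se}; see also \cite[Ch.~1]{Gi} and \cite[Chs.~1 and~3]{Gi2}.
\begin{enumerate}
\item[(H1)] For a differential operator $Q$ of order $m$ there is an expansion
\[
\Str\bigl(Qe^{-v\Delta(\B)}\bigr)\sim\sum_{j\ge-n-m}a_j(Q;\B)\,v^{j/2}\qquad(v\to0).
\]
If $Q$ and $\B$ depend smoothly on a parameter in a compact interval, then the trace and the coefficients are continuous in the parameter, and the remainder estimates are uniform.
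\item[(H2)] For a bundle endomorphism $\beta$ of $\Lambda T^*M\otimes E$, the number $a_j(\beta;\B)$ is the sum of the integrals of a density on $M$ and a density on $Y$. Put $d=n$ for the first and $d=n-1$ for the second. Take coordinates with $g_{ab}=\delta_{ab}$ at the given point, of geodesic collar type if the point is in $Y$, and a homogeneous orthonormal frame of $E$. Then each density is linear in the jet of $\beta$ and is a universal polynomial in the derivatives of $g_{ab}$ and the jets of the coefficients of $\B$. It is homogeneous of weight $d+j$, where every derivative and every coefficient of $\B$ has weight one. The density on $M$ vanishes when $n+j$ is odd.
\end{enumerate}
We also allow positive multiples of superconnections; clearly $a_0(\beta;c\B)=a_0(\beta;\B)$. For $f\in C^\infty(M)$ let $\cE_g(f)$ be the coefficient $a_0(f;\,\cdot\,)$ for the de Rham differential of the trivial line bundle. By the local Gauss--Bonnet--Chern theorem \cite{Gi,BM1} this is the functional of the introduction. The McKean--Singer formula gives $\cE_g(1)=\chi$.

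\subsection{The Ray--Singer metric}
Let $Z_\A(s)$ be the sum of $\pm\lambda^{-s}$ over the non-zero eigenvalues $\lambda$ of $\Delta=\Delta(\A)$ on $\im\A^*$, with the sign given by the total parity. For large $\operatorname{Re}s$,
\begin{equation}\label{eq:mellin}
\Gamma(s+1)\,Z_\A(s)=\int_0^\infty v^s\Str\bigl(\A^*\A e^{-v\Delta}\bigr)\,dv .
\end{equation}
By (H1), $Z_\A$ continues meromorphically, with at most a simple pole at $s=0$, of residue $a_{-2}(\A^*\A;\A)$. This residue is zero. For closed $M$ that is \cite[Prop.~2.1]{MW2}, and we prove it in general in Lemma~\ref{lem:regular}.

\begin{definition}\label{def:RS}
The \emph{Ray--Singer metric} on $\det H(\A)$ is $\|\cdot\|_{\RS(\A)}=\exp\bigl(\frac12Z_\A'(0)\bigr)\,|\cdot|_{L^2}$, where $|\cdot|_{L^2}$ is the metric given by $\ker\Delta$. The \emph{derived Euler characteristic} is $\chi'(\A)=Z_\A(0)$.
\end{definition}

Since $Z_{c\A}(s)=c^{-2s}Z_\A(s)$, we have
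\begin{equation}\label{eq:scale}
\|\cdot\|_{\RS(c\A)}=c^{-\chi'(\A)}\|\cdot\|_{\RS(\A)},\qquad\chi'(c\A)=\chi'(\A).
\end{equation}
Suppose that $N'$ is an even symmetric bundle endomorphism that commutes with exterior multiplication by $\nu^\flat$ and satisfies $[N',\A]=\A$. Pairing each eigenform $\phi\in\im\A^*$ with $\A\phi$ then gives
\begin{equation}\label{eq:graded}
Z_\A(s)=-\Str\bigl(N'(1-P)\Delta^{-s}\bigr),
\end{equation}
which is regular at $s=0$ by (H1). For a flat bundle $N'=N$ will do, and we recover the usual Ray--Singer metric.

A \emph{gauge transformation} is an even invertible element of $\Omega(M,\End E)$.

\begin{lemma}\label{lem:var}
Let $U_u$, $0\le u\le1$, be a real-analytic path of gauge transformations with $U_0=1$, or let $U_u=t^{uN}$ with $t>0$. Put $\A^u=U_u\A U_u^{-1}$ and $\beta_u=\dot U_uU_u^{-1}$.
\begin{enumerate}
\item $Z_{\A^1}-Z_\A$ is holomorphic at $s=0$ and vanishes there.
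\item For $0\neq x\in\det H(\A)$,
\[
\log\|U_1x\|_{\RS(\A^1)}-\log\|x\|_{\RS(\A)}=\int_0^1a_0(\beta_u;\A^u)\,du.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\A^u+(\A^u)^*$ form an analytic self-adjoint family on the fixed domain $\cV$, with compact resolvent and kernel of constant dimension. By \cite[Ch.~VII, \S3]{Ka} we can choose an orthonormal basis of homogeneous eigenforms in $\im(\A^u)^*$ depending analytically on $u$. Drop $u$ from the notation. Let $\phi$ be such an eigenform, with eigenvalue $\lambda=\|\A\phi\|^2$, and put $\phi'=\lambda^{-1/2}\A\phi$. Since $\dot\A=[\beta,\A]$,
\[
\dot\lambda=2\langle\beta\A\phi-\A\beta\phi,\A\phi\rangle=2\lambda\bigl(\langle\beta\phi',\phi'\rangle-\langle\beta\phi,\phi\rangle\bigr).
\]
The integration by parts produces no boundary term, because $\beta\phi\in\Omega$ and $\iota_\nu\A\phi=0$ on $Y_a$. In particular $|\dot\lambda|\le4\|\beta\|\lambda$, so the series $Z(s)$ can be differentiated termwise for large $\operatorname{Re}s$. The forms $\phi$ and $\phi'$ have opposite parities, and together they give an orthonormal basis of $(\ker\Delta)^\perp$. Therefore
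\[
Z_{\A^1}(s)-Z_\A(s)=2s\int_0^1\Str\bigl(\beta_u(1-P_u)\Delta(\A^u)^{-s}\bigr)\,du .
\]
By (H1) the integrand continues holomorphically to a neighbourhood of $0$, uniformly in $u$, with value $a_0(\beta_u;\A^u)-\Str(\beta_uP_u)$ at $0$. This gives (1). The harmonic representative of $U_u[\omega]$ is $P_uU_u\omega$, and $P\dot PP=0$. Hence $\frac{d}{du}\log|U_ux|_{L^2}=\Str(\beta_uP_u)$, and (2) follows.
\end{proof}

\section{The Hodge splitting}\label{sec:split}

Flatness gives $[\A_{[1]},\partial]=0$, so $\partial$ has constant rank and there is a smooth decomposition
\[
E=\cH\oplus E_c,\qquad \cH=\ker\partial\cap\ker\partial^*\cong H_\partial,\qquad E_c=W\oplus\partial W,\qquad W=\im\partial^*.
\]
Choose a metric $h_0$ on $E$ that agrees on $\cH$ with the given metric of $H_\partial$, makes $\cH$, $W$ and $\partial W$ orthogonal, and makes $\partial\colon W\to\partial W$ an isometry. Let $k$ be the $h_0$-adjoint of $\partial$. On $E_c$ we have $[\partial,k]=1$ and $k^2=0$. Take a grading-preserving connection on $W$ and transport it to $\partial W$ by $\partial$. The resulting connection $\nabla$ on $E_c$, and hence its curvature $R$, commutes with $\partial$ and $k$ in the graded sense. It follows that
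\begin{equation}\label{eq:D}
\D=\partial+\nabla-Rk
\end{equation}
is a flat superconnection on $E_c$. If $N_c$ denotes the projection onto $\partial W$, then $[N+N_c,\D]=\D$.

The next statement is \cite[Props.~3.2 and~3.3]{Mi2}. We include a short proof, to make clear that it needs no hypothesis on $M$.

\begin{proposition}\label{prop:split}
There is a gauge transformation $U$ with $U_{[0]}=1$ such that $U\A U^{-1}=\A_\cH\oplus\D$, where $\A_\cH$ is a flat superconnection on $\cH$ with $\A_{\cH,[0]}=0$ and $\A_{\cH,[1]}=\nabla^H$.
\end{proposition}

\begin{proof}
Suppose that $\A=(\nabla^H\oplus\D)+T+T'$, where $T$ takes values in $\End\cH$ and has form degrees in $[2,p)$, and $T'$ has form degrees at least $p$. This holds for $p=1$. The degree $p$ part of $\A^2=0$ shows that $[\partial,T'_{[p]}]$ takes values in $\End\cH$. Since $\partial$ and $\partial^*$ vanish on $\cH$, the $\End\cH$ block of $[\partial,T'_{[p]}]$ is zero. Hence $[\partial,T'_{[p]}]=0$.

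Fibrewise Hodge theory for the complex $(\End E,[\partial,\cdot\,])$ now gives $T'_{[p]}=T_p+[\partial,\eta]$, with $T_p\in\Omega^p(M,\End\cH)$ and $\eta\in\Omega^p(M,\End E)$ even. For $p=1$ we have $T_1=0$, by the definition of $\nabla^H$. Conjugation by $1+\eta$ changes nothing in degrees below $p$ and subtracts $[\partial,\eta]$ in degree $p$. So we may increase $p$ by one, and the process ends at $p=n+1$.
\end{proof}

\begin{lemma}\label{lem:regular}
$Z_\A$ is regular at $s=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}(1), the residue at $0$ is unchanged by conjugation with $t^N$ and along the path $1+u(U-1)$. It is also independent of $h$. Indeed, if $h=h_0(V\cdot,V\cdot)$ with $V$ even and positive, then $V$ is an isometry from $(\A,h)$ to $(V\A V^{-1},h_0)$, and we can use the path $V^u$. Multiplying $\A$ by a positive constant does not change the residue either. So it suffices to treat $\D$ and $\A_\cH$, with the metric $h_0$. For $\D$ use \eqref{eq:graded} with $N'=N+N_c$. The residue for $(\A_\cH)_t$ is independent of $t>0$. This family is smooth at $t=0$, where it equals $\nabla^H$. By (H1) the residue is that of $\nabla^H$, which is zero by \eqref{eq:graded}.
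\end{proof}

\section{The anomaly}\label{sec:anomaly}

\subsection{Counting indices}
Let $\B$ be any superconnection and define $\B_t$ by \eqref{eq:At}. Consider a monomial in one of the two densities of (H2). Suppose that it has $m$ factors that are coefficients of $\B$ or derivatives of such coefficients, and that these come from $\B_{[k_1]},\dots,\B_{[k_m]}$. Put
\[
w=\sum_{i=1}^m(k_i-1).
\]
Replacing $\B$ by $\B_t$ multiplies the monomial by $t^w$. Thus $a_j(\beta;\B_t)$ is a Laurent polynomial in $t$.

We normalize the coordinates further by requiring that the first derivatives of $g_{ab}$ in the directions $1,\dots,d$ vanish at the given point. These $d$ directions are called \emph{tangential}. In the interior they are all the directions, and on $Y$ they are the directions along $Y$. The remaining jets can be prescribed freely, so they are independent variables.

\begin{lemma}\label{lem:count}
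Every monomial that occurs in a density of $a_j(\beta;\B)$ satisfies
\begin{enumerate}
\item $w+p\ge m-2j$, if $\beta\in\Omega^p(M,\End E)$ is even;
\item $w\ge m-2j-2$, if $\beta=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables are $D^\alpha g_{ab}$ and the matrix entries of $D^\alpha\B_{[k],I}$ and $D^\alpha\beta_I$, where $I$ is a form multi-index. Let $\mu$ be the total number of occurrences of tangential coordinate indices in the monomial. We bound $\mu$ from both sides.

The density is unchanged by the reflection $x^a\mapsto-x^a$ in a tangential coordinate. So each tangential index occurs an even number of times in the monomial. Next fix a tangential index $a$ and set to zero all variables in which it occurs. The resulting jets are those of a Riemannian product $M'\times S^1$, with $\B$ and $\beta$ pulled back from $M'$. There the heat kernel is a tensor product, and its pointwise supertrace against $\beta$ vanishes identically because $\Lambda T^*S^1$ has superdimension zero. So the density vanishes. In case (1) it follows that every monomial contains every tangential index, and $\mu\ge2d$.

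In case (2) we do the same with two tangential indices and the product $M'\times S^1\times S^1$. Now $N$ is the sum of the degree operators of the three factors, and each summand acts trivially on at least one circle. The density vanishes again. So a monomial can miss at most one tangential index, and $\mu\ge2d-2$.

For the upper bound we compare the number of tangential indices in each variable with twice its weight.
\begin{itemize}
\item $D^\alpha g_{ab}$ has weight $|\alpha|$. If $|\alpha|\ge2$ it has at most $|\alpha|+2\le2|\alpha|$ indices. If $|\alpha|=1$ the derivative is normal, and it has at most $2$ tangential indices.
\item $D^\alpha\B_{[k],I}$ has weight $1+|\alpha|$ and has $k+|\alpha|\le2(1+|\alpha|)+(k-1)-1$ indices.
\item In case (1), $D^\alpha\beta_I$ has weight $|\alpha|$ and has $p+|\alpha|\le2|\alpha|+p$ indices.
\end{itemize}
The total weight is $d+j$. Hence $\mu\le2(d+j)+w-m+p$, with $p=0$ in case (2). Comparison with the lower bounds proves the lemma.
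\end{proof}

\begin{corollary}\label{cor:limit}
\begin{enumerate}
\item For even $\beta\in\Omega(M,\End E)$, the function $a_0(t^N\beta t^{-N};\B_t)$ is a polynomial in $t$, and its value at $t=0$ is $\cE_g(\str\beta_{[0]})$.
\item Each $a_j(N;\B_t)$ is even in $t$, and $a_0(N;\B_t)$ is a polynomial in $t^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A monomial belonging to $\beta_{[p]}$ carries the power $t^{w+p}$, and $w+p\ge m\ge0$. If the exponent is zero, then $m=0$, so $w=0$ and $p=0$. The value at $t=0$ is therefore found by setting all coefficients of $\B$ to zero and keeping only $\beta_{[0]}$. This gives the densities of the ordinary de Rham complex applied to $\str\beta_{[0]}$.

(2) Conjugation by $(-1)^N$ takes $\B_t$ to $-\B_{-t}$, so only even $w$ occur. If $w\le-2$, then Lemma~\ref{lem:count}(2) with $j=0$ gives $m=0$, which forces $w=0$, a contradiction.
\end{proof}

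So $q(t)=a_0(N;\A_t)$ is a polynomial in $t^2$, and \eqref{eq:P} makes sense. The properties of $\cP$ stated after \eqref{eq:P} follow from (H2); note that $w\le0$ when $\A_{[j]}=0$ for all $j\ge2$.

\subsection{The adiabatic metric}
Put
\[
\|\cdot\|_{\ad(\A)}=e^{-\cP(\A)}\,\|\cdot\|_{\RS(\A)} .
\]
Like the Ray--Singer metric, it is multiplicative under orthogonal direct sums. Since $t^N\A t^{-N}=t\A_t$, Lemma~\ref{lem:var} gives $\chi'(\A_t)=\chi'(\A)$ and
\begin{equation}\label{eq:exact}
\log\|t^Nx\|_{\RS(t\A_t)}=\log\|x\|_{\RS(\A)}+\int_1^tq(u)\,\frac{du}{u}.
\end{equation}
Combining this with \eqref{eq:scale} and \eqref{eq:P}, we obtain
\begin{equation}\label{eq:finitepart}
\log\|t^Nx\|_{\RS(\A_t)}=\log\|x\|_{\ad(\A)}+\bigl(\chi'(\A)+q(0)\bigr)\log t+O(t^2)\qquad(t\to0).
\end{equation}

\begin{proposition}\label{prop:gauge}
\begin{enumerate}
\item A gauge transformation $U$ with $U_{[0]}=1$ is an isometry from $\|\cdot\|_{\ad(\A)}$ to $\|\cdot\|_{\ad(U\A U^{-1})}$.
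\item If $h$ is replaced by a metric $h'$ such that $|\cdot|'_{\det E}=e^{f}|\cdot|_{\det E}$, then $\|\cdot\|_{\ad(\A)}$ is multiplied by $e^{\cE_g(f)}$.
\end{enumerate}
Neither operation changes $\chi'(\A)$ or $q(0)$.
\end{proposition}

\begin{proof}
Let $U_u$ be an analytic path of gauge transformations starting at $1$, with $\A^u$ and $\beta_u$ as in Lemma~\ref{lem:var}. The path $t^NU_ut^{-N}$ conjugates $\A_t$ to $(\A^u)_t$. By Lemma~\ref{lem:var} and Corollary~\ref{cor:limit}(1),
\begin{align*}
\log\|t^NU_1x\|_{\RS((\A^1)_t)}-\log\|t^Nx\|_{\RS(\A_t)}
&=\int_0^1a_0\bigl(t^N\beta_ut^{-N};(\A^u)_t\bigr)\,du\\
&=\cE_g\bigl(\log\sdet U_{1,[0]}\bigr)+O(t).
\end{align*}
Now insert \eqref{eq:finitepart} for $\A$ and for $\A^1$. The coefficients of $\log t$ must agree, and the logarithms of the adiabatic metrics differ by $\cE_g(\log\sdet U_{1,[0]})$. Since $\chi'$ is unchanged by Lemma~\ref{lem:var}(1), so is $q(0)$. For (1) take $U_u=1+u(U-1)$. For (2) write $h'=h(V\cdot,V\cdot)$ with $V$ even and positive, and take $U_u=V^u$. Then $V$ is an isometry from $(\A,h')$ to $(V\A V^{-1},h)$, and $\log\sdet V=f$.
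\end{proof}

\section{The contractible part}\label{sec:cone}

In this section $E_c$ has the metric $h_0$. The complex of $\D$ is acyclic, since its spectral sequence has $E_1=0$. So $\det H(\D)=\RR$.

\begin{proposition}\label{prop:cone}
For the superconnection \eqref{eq:D} we have $\|1\|_{\ad(\D)}=1$, $\chi'(\D)=\chi\, r(\partial)$ and $q(0)=0$.
\end{proposition}

\begin{proof}
Put $\B=\nabla-Rk$, so that $\D_t=t^{-1}\partial+\B_t$ with $\B_t=\nabla-tRk$. The superconnection $\B_t$ need not be flat, but it is smooth in $t\in[0,1]$. We have $[\B_t,k]=0$, and by taking adjoints $[\B_t^*,\partial]=0$. Hence
\[
\Delta(\D_t)=t^{-2}+\Delta(\B_t).
\]
The boundary conditions \eqref{eq:bc} for $\D_t$ and $\B_t$ coincide, because $\partial$ and $k$ anticommute with $\iota_\nu$ and $\nu^\flat\wedge$. By (H1) and the inequality $\Delta(\B_t)\ge0$,
\[
\Str\bigl((N+N_c)e^{-v\Delta(\B_t)}\bigr)=\sum_{j=-n}^0b_j(t)\,v^{j/2}+\rho_t(v),\qquad|\rho_t(v)|\le Cv^{1/2},
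\]
for all $v>0$ and $t\in[0,1]$, where $b_j(t)=a_j(N;\B_t)+a_j(N_c;\B_t)$. So \eqref{eq:graded} gives
\begin{equation}\label{eq:Zcone}
-Z_{\D_t}(s)=\sum_{j=-n}^0b_j(t)\,t^{j+2s}\,\frac{\Gamma(s+j/2)}{\Gamma(s)}+\frac1{\Gamma(s)}\int_0^\infty v^{s-1}e^{-v/t^2}\rho_t(v)\,dv .
\end{equation}
The last term vanishes at $s=0$, and its derivative there is $O(t)$. The quotients of Gamma functions are holomorphic at $0$. It remains to estimate $b_j(t)\,t^j$.

For $N_c$, Lemma~\ref{lem:count}(1) gives $w\ge-2j$, so $a_j(N_c;\B_t)\,t^j=O(t)$ when $j<0$. By Corollary~\ref{cor:limit}(1),
\[
a_0(N_c;\B_t)=\cE_g(\str N_c)+O(t)=-\chi\,r(\partial)+O(t).
\]

For $N$, note that $\B$ has components only in degrees one and two, so $0\le w\le m$. Lemma~\ref{lem:count}(2) then shows that $a_j(N;\B_t)=0$ for $j\le-2$. For $j=-1$ and $j=0$, the coefficient $a_j(N;\B_t)$ is an even polynomial in $t$. It vanishes at $t=0$, because $(W,\nabla)$ and $(\partial W,\nabla)$ are isometric with opposite parities. So it is $O(t^2)$.

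Altogether $b_j(t)\,t^j=O(t)$ for $j<0$, and $b_0(t)=-\chi\,r(\partial)+O(t)$. Now \eqref{eq:Zcone} gives
\[
Z_{\D_t}(0)=\chi\,r(\partial)+O(t),\qquad\tfrac12Z_{\D_t}'(0)=\chi\,r(\partial)\log t+O(t\log t).
\]
The first formula gives $\chi'(\D)$. Comparing the second with \eqref{eq:finitepart} gives $\|1\|_{\ad(\D)}=1$ and $q(0)=0$.
\end{proof}

\section{The case $\partial=0$: proof of Theorems B and C}\label{sec:zero}

\begin{proposition}\label{prop:zero}
Suppose that $\partial=0$, so that $\nabla=\A_{[1]}$ is flat. Then
\[
\|\kappa\ell\|_{\ad(\A)}=\|\ell\|_{\RS(\nabla)},\qquad\chi'(\A)+q(0)=b+\sum_{r\ge2}r(d_r),\qquad q(0)=a_0(N;\nabla).
\]
\end{proposition}

\begin{proof}
The family $\A_t$ is smooth at $t=0$, with $\A_0=\nabla$. This gives the last formula. For the others we follow \cite[\S4]{Mi2}, in three steps.

\emph{A finite model.} Let $\cK=\ker\Delta(\nabla)$, with inclusion $i$ and projection $P$. Put $S=\nabla^*G$, where $G$ is the Green operator of $\Delta(\nabla)$, and put $T=\A-\nabla$. Both $S$ and $T$ preserve $\Omega$, and $ST$ raises form degree. By the perturbation lemma \cite{Cr},
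\[
i_\infty=(1+ST)^{-1}i,\qquad\delta=PTi_\infty
\]
define a complex $(\cK,\delta)$ and a filtered chain map $i_\infty\colon(\cK,\delta)\to(\Omega,\A)$. The differential $\delta$ raises form degree by at least two, and $i_\infty$ induces the Hodge isomorphism on $E_2$. By (K2) and the naturality of $\kappa$,
\[
\kappa=(i_\infty)_*\circ\tau_\delta,\qquad r(\delta)=\sum_{r\ge2}r(d_r).
\]
Put $\delta_t=t^{-1}t^N\delta t^{-N}$. Since $t^N$ acts on $\det\cK$ by $t^b$, (K1) gives
\begin{equation}\label{eq:finite}
\|t^N\tau_\delta\ell\|_{\cK,\delta_t}=t^{\,b+r(\delta)}\,|\ell|_{L^2}.
\end{equation}

\emph{Small eigenvalues.} Choose $\lambda_0>0$ below the first non-zero eigenvalue of $\Delta(\nabla)$. The operator $\A_t+\A_t^*$ differs from $\nabla+\nabla^*$ by a bounded operator of norm $O(t)$. So for small $t$ the spectral projection $\Pi_t$ of $\Delta_t$ for $[0,\lambda_0)$ is continuous in norm, and $\Pi_0=P$. Let $\cK_t$ be its range. Then $\Pi_t\colon(\Omega,\A_t)\to(\cK_t,\A_t)$ is a chain map, and on cohomology it inverts the inclusion. The chain map
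\[
\Pi_t\,t^Ni_\infty t^{-N}\colon(\cK,\delta_t)\longrightarrow(\cK_t,\A_t)
\]
tends to $i$ as $t\to0$. It is therefore an isomorphism for small $t$, and the factor by which it changes the metric of $\det\cK$ tends to $1$. Let $Z_t^>$ be the part of $Z_{\A_t}$ coming from eigenvalues above $\lambda_0$. From (K1) and \eqref{eq:finite} we get
\begin{equation}\label{eq:small}
\log\|t^N\kappa\ell\|_{\RS(\A_t)}=\tfrac12(Z_t^>)'(0)+\log|\ell|_{L^2}+\bigl(b+r(\delta)\bigr)\log t+o(1).
\end{equation}

\emph{Large eigenvalues.} Put $f_t(v)=\Str\bigl(\A_t^*\A_te^{-v\Delta_t}(1-\Pi_t)\bigr)$. It differs from the trace in \eqref{eq:mellin} by a finite sum that tends to $0$ with $t$, uniformly in $v$. The coefficient of $v^{-1}$ in that trace vanishes by Lemma~\ref{lem:regular}. By (H1), for $0<v\le1$,
\[
f_t(v)=\sum_{j=-n-2}^{-3}c_j(t)\,v^{j/2}+\rho_t(v),\qquad|\rho_t(v)|\le Cv^{-1/2},
\]
with $c_j$ continuous and $C$ independent of $t$. For $v\ge1$ we have $|f_t(v)|\le Ce^{-\lambda_0v}$, and $f_t(v)\to f_0(v)$ for every $v$. Near $s=0$,
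\[
\Gamma(s+1)Z_t^>(s)=\sum_{j=-n-2}^{-3}\frac{c_j(t)}{s+1+j/2}+\int_0^1v^s\rho_t(v)\,dv+\int_1^\infty v^sf_t(v)\,dv .
\]
Dominated convergence gives $(Z_t^>)'(0)\to Z_\nabla'(0)$. So the first two terms on the right of \eqref{eq:small} tend to $\log\|\ell\|_{\RS(\nabla)}$. Comparison with \eqref{eq:finitepart} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
For the metric $h_0$ the function $\varphi$ is zero, by (K1) in each fibre. So $|\cdot|_{\det E,h}=e^\varphi|\cdot|_{\det E,h_0}$, and by Proposition~\ref{prop:gauge}(2) we may assume that $h=h_0$. The gauge transformation of Proposition~\ref{prop:split} preserves the filtration and induces the identity on $E_0$, so it commutes with $\kappa$. By Proposition~\ref{prop:gauge}(1) we may therefore assume that $\A=\A_\cH\oplus\D$. The summand $\D$ does not contribute to $E_1$. Propositions~\ref{prop:cone} and~\ref{prop:zero} now give $\|\kappa\ell\|_{\ad(\A)}=\|\ell\|_{\RS(\nabla^H)}$, which is the formula in Theorem~B. They also give
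\begin{equation}\label{eq:almostC}
q(0)=a_0(N;\nabla^H),\qquad\chi'(\A)=b+\sum_{r\ge2}r(d_r)+\chi\,r(\partial)-q(0).
\end{equation}

Now let $\A$ and $h$ be arbitrary again. The map $t^{N-n/2}$ is an isometry from $(\Omega,\A)$ with the Riemannian metric $t^{-2}g$ to $(\Omega,t\A_t)$ with the metric $g$. The Euler characteristic of $H(\A)$ is $\chi\sdim E$. So \eqref{eq:exact} gives
\begin{equation}\label{eq:rescale}
\log\frac{\|\cdot\|_{\RS(\A),\,t^{-2}g}}{\|\cdot\|_{\RS(\A),\,g}}=\int_1^t\Bigl(q(u)-\frac n2\,\chi\sdim E\Bigr)\frac{du}{u}.
\end{equation}
The Ray--Singer metric of a flat bundle does not change when $g$ is multiplied by a constant. This is a special case of the anomaly formulas \cite[Thm.~0.1]{BZ}, \cite[Thm.~0.1]{BM1} and \cite[Thm.~3.4]{BM2}, whose terms are then all zero. Applying \eqref{eq:rescale} to $\nabla^H$, for which $q$ is constant, we find $a_0(N;\nabla^H)=\frac n2\chi\sdim E$. With \eqref{eq:almostC} this proves Theorem~C. It also shows that the right side of \eqref{eq:rescale} tends to $-\cP(\A)$ as $t\to0$, which completes Theorem~B.
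\end{proof}

\section{Reidemeister torsion: proof of Theorem~A}\label{sec:RT}

Let $K$ be a smooth triangulation of $M$ with ordered vertices. Integration of $\A$ \cite{AS2,BS} gives a differential on the space of simplicial cochains that assign to each simplex $\sigma$ a vector in the fibre of $E$ over its first vertex \cite[\S2]{AS}. It also gives a chain map $\int$ from forms to these cochains. We use the following properties; see \cite[\S2 and the proof of Thm.~3.9]{AS} and \cite[Prop.~5.1(1)]{Mi2}.
\begin{enumerate}
\item The differential preserves the filtration by cochain degree. Up to degree-dependent signs, $d_0$ is $\partial$ and $(E_1,d_1)$ is the simplicial cochain complex of the flat bundle $H_\partial$.
\item The map $\int$ is filtered. Up to such signs, it induces on $E_2$ the de Rham map of $H_\partial$.
\item On a simplex $\sigma$, the differential depends only on the pullback of $\A$ to $\sigma$, and $\int\omega$ depends only on the pullbacks of $\A$ and $\omega$.
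\end{enumerate}
By (3), these constructions involve neither an orientation nor the dimension or boundary of $M$. Also by (3), $\int$ maps $\Omega$ to the subcomplex $C$ of cochains that vanish on $Y_r$. By (2) and the relative de Rham theorem, it induces an isomorphism $H(\A)\cong H(C)$.

Let $x_\sigma$ be the barycentre of $\sigma$. Parallel transport in the flat bundle $\det E$, inside each simplex, gives
\[
\det C\cong\bigotimes_{\sigma\not\subset Y_r}(\det E_{x_\sigma})^{(-1)^{\dim\sigma}}.
\]
The right side has a metric induced by $h$. The \emph{Reidemeister metric} $\|\cdot\|_K$ is its image in $\det H(C)\cong\det H(\A)$. For a flat bundle this is the usual definition.

If $M$ is closed and $X$ is a Morse--Smale gradient, the Thom--Smale complex of $H_\partial$, the map $\kappa$ and the fibrewise maps $\tau_\partial$ give isomorphisms
\[
\det H(\A)\cong\det H(M;H_\partial)\cong\bigotimes_{X(x)=0}(\det H_{\partial,x})^{(-1)^{\ind x}}\cong\bigotimes_{X(x)=0}(\det E_x)^{(-1)^{\ind x}}.
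\]
We define the \emph{Milnor metric} $\|\cdot\|_X$ to be the metric induced by $h$ through these isomorphisms.

We quote two theorems about an ordinary flat bundle $F$ with a metric.
\begin{enumerate}
\item[(C1)] If the metric on $\det F$ is parallel, then $\CM(F)=\rk F\cdot\CM(\RR)$. The constant $\CM(\RR)$ is $-\frac14\chi(Y)\log2$ plus the integral over $Y$ of a local secondary form, which vanishes when $Y$ is totally geodesic \cite{Mu2,BM2}.
\item[(C2)] If $M$ is closed, then $\log(\|\cdot\|_{\RS}/\|\cdot\|_X)=-\frac12\int_M\theta(\det F)\,X^*\psi$ \cite[Thm.~0.2]{BZ}.
\end{enumerate}

\begin{proof}[Proof of Theorem~A]
The isomorphism $\tau_\partial\colon\det E\to\det H_\partial$ is parallel \cite[Lemma~3.3]{AS}. By (K2) and property (1), the canonical map $\det C\to\det H(C)$ is the composite of three maps: $\tau_\partial$ at each barycentre, the canonical map of the simplicial complex of $H_\partial$, and the map $\kappa$ of $C$. By property (2), $\int$ intertwines the two maps $\kappa$. Hence
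\[
\log\|\kappa\ell\|_{K}=\log\|\ell\|_{K}+\cE_K(\varphi),\qquad
\cE_K(\varphi)=\sum_{\sigma\not\subset Y_r}(-1)^{\dim\sigma}\varphi(x_\sigma).
\]
Subtracting this from Theorem~B gives
\[
\CM(\A)=\CM(H_\partial^0)-\CM(H_\partial^1)+\cE_g(\varphi)-\cE_K(\varphi)+\cP(\A).
\]
Let $L$ be the trivial flat line bundle with the metric $|1|=e^\varphi$. Then $\det E\cong\det H_\partial\otimes L$ as flat bundles with metrics. Apply the last formula to $L$, giving its fibre cohomology the standard metric. This yields $\cE_g(\varphi)-\cE_K(\varphi)=\CM(L)-\CM(\RR)$. Therefore
\begin{equation}\label{eq:CM}
\CM(\A)=\CM(H_\partial^0)-\CM(H_\partial^1)+\CM(L)-\CM(\RR)+\cP(\A).
\end{equation}

For a flat bundle $F$ put $\lambda(F)=\CM(F)-\rk F\cdot\CM(\RR)$. This is additive under orthogonal sums. By (C1) it vanishes on $F\oplus(\det F)^{-1}$ and on $\det F\oplus(\det F)^{-1}$. Hence $\lambda(F)=\lambda(\det F)$, and in particular $\lambda$ is additive under tensor products of line bundles. So \eqref{eq:CM} becomes
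\[
\CM(\A)=\sdim E\cdot\CM(\RR)+\lambda(\det E)+\cP(\A),
\]
which is the first formula. If the metric on $\det E$ is parallel, then $\lambda(\det E)=0$ by (C1).

For the Milnor metric, \eqref{eq:CM} holds with $\|\cdot\|_X$ in place of $\|\cdot\|_K$. The derivation is the same, with $\sum_x(-1)^{\ind x}\varphi(x)$ in place of $\cE_K(\varphi)$. Now apply (C2) to each flat bundle and use $\theta(\det E)=\theta(\det H_\partial)+\theta(L)$.
\end{proof}

\begin{corollary}\label{cor:relative}
Let $F_1$ and $F_2$ be flat bundles of the same rank with parallel metrics. Then $\CM(\A\otimes F_1)=\CM(\A\otimes F_2)$. That is, the relative analytic torsion of \cite[\S5]{MW2} equals the corresponding quotient of Reidemeister torsions, on every compact manifold.
\end{corollary}

\begin{proof}
The two superconnections are locally isometric, so their anomalies agree. Their determinant bundles differ by a line bundle with a parallel metric, on which $\lambda$ vanishes.
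\end{proof}

\section{Examples: proof of Theorem~D}\label{sec:ex}

\subsection{A term of top degree}
Let $\A=d+f\,\vol\,Q$ be as in Theorem~D(2), with $f\ne0$. This is an even-dimensional counterpart of the top-degree flux of \cite[Prop.~5.1]{MW1}. Let $\phi$ run through an orthonormal basis of non-constant eigenfunctions of the scalar Laplacian, and let $\lambda$ be the eigenvalue of $\phi$. The operator $\A$ maps the even orthonormal pair
\[
\phi\,e_0,\qquad\lambda^{-1/2}d^*(\phi\,\vol)\,e_1
\]
into the span of the odd orthonormal pair $\lambda^{-1/2}d\phi\,e_0$, $\phi\,\vol\,e_1$, with matrix
\[
\begin{pmatrix}\sqrt\lambda&0\\ f&\sqrt\lambda\end{pmatrix}.
\]
The singular values of this matrix are $\sqrt\lambda\,e^{\pm\vartheta_\lambda}$, where $\sinh\vartheta_\lambda=f/(2\sqrt\lambda)$. In addition $\A e_0=f\,\vol\,e_1$. On the orthogonal complement of all these forms, $\A$ and $\A^*$ do not depend on $f$. For $f=0$ the zeta function vanishes, since $e_0$ and $e_1$ contribute with opposite signs. Hence
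\[
Z_\A(s)=|f|^{-2s}+2\sum_\lambda\lambda^{-s}\bigl(\cosh(2s\vartheta_\lambda)-1\bigr).
\]
The Taylor series of $\operatorname{arcsinh}^2$ gives, for large $\lambda$,
\[
\vartheta_\lambda^2=\sum_{k\ge1}c_kf^{2k}\lambda^{-k},\qquad c_k=\frac{(-1)^{k-1}}{2k^2\binom{2k}{k}}.
\]
So there are polynomials $p_k(s)=2c_ks^2+O(s^4)$ such that
\[
\cosh(2s\vartheta_\lambda)-1=\sum_{k=1}^{n/2}p_k(s)f^{2k}\lambda^{-k}+O\bigl(|s|^2\lambda^{-n/2-1}\bigr)
\]
uniformly for $|s|\le\frac12$. The error term does not contribute to $Z_\A'(0)$. The function $\sum_\lambda\lambda^{-s-k}$ has residue $\alpha_k/(k-1)!$ at $s=0$. Therefore
\[
\tfrac12Z_\A'(0)=-\log|f|+\sum_{k=1}^{n/2}\frac{2c_k\,\alpha_k}{(k-1)!}\,f^{2k}.
\]
The $d$-harmonic forms are a subcomplex for $\A$, and it is the finite model of \S\ref{sec:zero}. By (K1), $|\kappa\ell|_{L^2}=|f|\,|\ell|_{L^2}$, and this cancels the term $-\log|f|$. Also $\|\ell\|_{\RS(d)}=|\ell|_{L^2}$ and $\varphi=0$. So by Theorem~B the sum over $k$ is $\cP(\A)$. It is the sum stated in Theorem~D, because $2c_k/(k-1)!=(-1)^{k-1}(k-1)!/(2k)!$. Since $\sdim E=0$ and the metric on $\det E$ is parallel, Theorem~A gives $\CM(\A)=\cP(\A)$.

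On $M\times[0,1]$ the heat operator is a tensor product, and $N$ is the sum of the two degree operators. The heat supertrace of the interval with absolute conditions is $1$, and that of $\A_t$ on $M$ is $\chi(M)\sdim E=0$. So $q(t)$ is the same for $M\times[0,1]$ as for $M$. Theorem~A again gives $\CM=\cP$. This proves Theorem~D(2).

\subsection{Surfaces}
Let $M$ be a closed surface. The monomials that contribute to $\cP$ have weight two, and $w$ is positive and even. Since $w\le m\le2$, we have $w=m=2$. So the density of $\cP$ is a quadratic form in the entries of $\A_{[2]}$.

Write locally $\A_{[2]}=\vol\cdot(A^0\oplus A^1)$, with $A^i\colon E^i\to E^{1-i}$. By invariance under changes of orthonormal frame, the density is a combination of $|A^0|^2$, $|A^1|^2$ and $\Tr(A^0A^1)$. The coefficients do not depend on the ranks, by additivity under direct sums. Reversing the grading of $E$ exchanges $A^0$ and $A^1$ and changes the sign of the supertrace. So the density is $c\,(|A^0|^2-|A^1|^2)$ for a universal constant $c$. For $n=2$ the previous example has $\cP=\frac12\alpha_1f^2$ with $\alpha_1=\operatorname{Vol}(M)/4\pi$. Hence $c=1/8\pi$, which proves Theorem~D(1).

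\section{Finite group actions}\label{sec:equiv}

Let $M$ be closed, and let a finite group $\mathsf G$ act on $M$ and $E$, preserving $\A$, the grading and all the metrics. In this section $\Omega$ is replaced by its $\mathsf G$-invariant part. The Ray--Singer metrics, the map $\kappa$, the polynomial $q$ and the anomaly $\cP$ are all formed from this subcomplex. The other isotypic components are obtained by tensoring $E$ with a representation of $\mathsf G$. For earlier work on twisted torsion in this setting see \cite{So}.

For $\gamma\in\mathsf G$ and a fixed point $x\in M^\gamma$, decompose the complexification of $(E_x,\partial)$ into eigenspaces of $\gamma$. Let $\varphi_z(x)$ be the value of $\varphi$ for the eigenspace with eigenvalue $z$, and put $\varphi_\gamma=\sum_zz\,\varphi_z$.

\begin{theorem}\label{thm:equiv}
In this setting $q$ is again a polynomial in $t^2$, and
\[
\log\|\kappa\ell\|_{\RS(\A)}=\log\|\ell\|_{\RS(\nabla^H)}+\frac1{|\mathsf G|}\sum_{\gamma\in\mathsf G}\int_{M^\gamma}\varphi_\gamma\,e(TM^\gamma,g)+\cP(\A).
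\]
If all components of all the $M^\gamma$ have odd dimension, then $\kappa$ is an isometry. This is the case when $M$ is oriented, $n$ is odd and $\mathsf G$ preserves the orientation.
\end{theorem}

\begin{proof}
Choose $h_0$ and the connection on $W$ to be invariant. Then all operators constructed in \S\S\ref{sec:prelim}--\ref{sec:zero} commute with $\mathsf G$. A supertrace over invariant forms is the average of the supertraces with $\gamma$ inserted. These satisfy (H1). They also satisfy (H2), in the following form \cite[Ch.~1]{Gi}. There is one density on each component of $M^\gamma$, and $d$ is the dimension of that component. In coordinates and frames in which $\gamma$ acts by constant matrices, the density is a polynomial of weight $d+j$ whose coefficients depend only on those matrices. It vanishes when $d+j$ is odd. This description does not require $\B$ or $g$ to be invariant, so the jets remain independent variables.

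At a fixed point use coordinates in which $\gamma$ is linear and all first derivatives of $g$ vanish; geodesic normal coordinates are an example. Call the $d$ directions along $M^\gamma$ tangential. Reflections and translations in these directions commute with $\gamma$, so the proof of Lemma~\ref{lem:count} applies as written. In the proof of Corollary~\ref{cor:limit}(1), a monomial with $w+p=0$ has $m=p=0$. It also contains no derivative of $\beta$, because otherwise the third estimate in the proof of Lemma~\ref{lem:count} is strict. By the local Lefschetz formula for the de Rham complex \cite{Gi,BZ2}, Corollary~\ref{cor:limit} therefore holds with $\cE_g(\str\beta_{[0]})$ replaced by
\[
\frac1{|\mathsf G|}\sum_\gamma\int_{M^\gamma}\str(\gamma\beta_{[0]})\,e(TM^\gamma,g).
\]

Apart from (H1), Lemma~\ref{lem:count} and Corollary~\ref{cor:limit}, the proofs of Lemmas~\ref{lem:var} and~\ref{lem:regular} and of Propositions~\ref{prop:gauge}, \ref{prop:cone} and~\ref{prop:zero} use only arguments that restrict to invariant forms. In Proposition~\ref{prop:cone} the constant $\chi\,r(\partial)$ is replaced by minus the displayed expression for $\beta=N_c$, and the conclusion $\|1\|_{\ad(\D)}=1$ is unaffected. In Proposition~\ref{prop:gauge}(2), the passage from $h_0$ to $h=h_0(V\cdot,V\cdot)$ has $\beta=\log V$, and $\str(\gamma\log V)=\varphi_\gamma$. The formula now follows as in the proof of Theorem~B. If every $d$ is odd, then both $q$ and the Euler forms vanish. Finally, the fixed set of an orientation-preserving isometry has even codimension.
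\end{proof}

\end{document}
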